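# Rapid decay and amenability do not make Connes' metric finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finitely generated group with rapid decay for which Connes' word-length metric on the state space of the reduced C\*-algebra takes the value +∞, for every finite generating set. This answers a question of Christ and Rieffel. We also obtain infinite distances for the solvable Baumslag–Solitar groups with a natural generating set, which answers a question of Klisse about amenable groups.

## 1. Introduction

Let $G$ be a group with a finite symmetric generating set $S$ and word length $\ell$. The algebra $\mathbb CG$ acts on $\ell^2(G)$ by left convolution. We write $\|f\|$ for the operator norm and $\tau(f)=f(1)$ for the trace. Let $D$ be multiplication by $\ell$. Let $L_S^m(f)$ be the norm of the $m$-fold commutator of $D$ with $f$, whose matrix is
$$(\ell(x)-\ell(y))^m f(xy^{-1}).$$
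For states of $C_r^*(G)$, put
$$\rho_S^m(\omega,\omega')=\sup\{|\omega(f)-\omega'(f)|: f\in\mathbb CG,\ L_S^m(f)\le1\}.$$
Then $\rho_S^1$ is Connes' metric [Co]. Following Rieffel, one has a *compact quantum metric space* if it induces the weak\* topology. This forces all distances to be finite, since the state space is weak\* connected.

**Previous results.** Word lengths give compact quantum metric spaces for $\mathbb Z^d$ (Rieffel [Ri]), hyperbolic groups (Ozawa–Rieffel [OR]), groups of polynomial growth (Christ–Rieffel [CR]), and certain direct products (Austad–Kyed [AK]).

Recall that $G$ has *rapid decay* if there is a polynomial $P$ with $\|f\|\le P(R)\|f\|_2$ for all $f$ supported in the ball of radius $R$. For such groups, Antonescu and Christensen [AC] proved that $\rho^m_S$ induces the weak\* topology for all sufficiently large $m$. Christ and Rieffel [CR, §1] asked whether their theorem, which concerns $m=1$, extends to all groups with rapid decay.

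The first word lengths that do not give compact quantum metric spaces were found recently by Klisse [Kl], on $(\mathbb Z/2)\wr\mathbb F_d$ with $d\ge2$. These groups are not amenable and do not have rapid decay. His test elements are bounded in norm, so they do not show that the diameter is infinite. He asks whether there are amenable counterexamples, or counterexamples with rapid decay.

**New results.** We settle both questions.

**Theorem A.** *For every integer $M\ge1$ there is a five-generator group $G$ with rapid decay that has the following property. For every finite symmetric generating set $S$, some state $\omega$ of $C_r^*(G)$ satisfies*
$$\rho_S^m(\omega,\tau)=\infty\qquad(1\le m\le M).$$

Thus the question of Christ and Rieffel has a negative answer, even if one may choose the generating set. Moreover, no fixed order of commutator works for all groups in the theorem of Antonescu and Christensen.

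**Theorem B.** *Let $p\ge2$, let $G=\langle a,t\mid tat^{-1}=a^p\rangle$, and let $S=\{(a^it)^{\pm1}:0\le i<p\}$. The trivial character $\varepsilon$ satisfies $\rho_S^m(\varepsilon,\tau)=\infty$ for every $m\ge1$.*

The groups in Theorem B are amenable, finitely presented, torsion-free and linear. To our knowledge, the two theorems also give the first word lengths for which Connes' metric has infinite diameter. We do not decide whether the quantum metric property can depend on the generating set.

**Method.** Our tower estimate has a parallel in the work of Aiello, Guido and Isola [AGI] on towers of finite abelian self-coverings. They use the deck groups to write the Hilbert space at height $k$ as $\mathcal H_0\otimes(\mathbb C^r)^{\otimes k}$. The levels contribute a geometrically convergent series to the Dirac operator. The operator estimates are therefore uniform in $k$, while the radii diverge.

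Their limiting operator does not have compact resolvent. We work inside a single word-length spectral triple. Section 2 proves an estimate for a tower of double coverings that is uniform in its height. Sections 3–5 place arbitrarily tall towers in one group, sparsely enough to retain rapid decay. In Theorem B the tower is already present: $C_r^*(G)$ is the crossed product, by the shift, of the solenoid associated with the $p$-fold self-covering of the circle.

We use standard Bass–Serre theory [Se] and Hilbert's inequality $\|(1/(i+j+1))_{i,j\ge0}\|\le\pi$. We also use the fact that a block matrix whose $(r,r')$ block has norm at most $c_{r-r'}$ has norm at most $\sum_d c_d$.

## 2. The tower estimate

Let $k$ be even and let $H=(\mathbb Z/2)^k$. We write $H$ multiplicatively and regard its elements as binary strings. Let $(h|h')\in\{0,\dots,k\}$ be the length of the longest common prefix of $h$ and $h'$.

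The subgroups of strings whose first $i$ digits vanish are the deck groups of a tower of double coverings. Let $e_i\in\mathbb CH$ be the averaging projection of the $i$-th subgroup, and put
$$f_H=\sum_{i=0}^{k/2-1}e_i.$$
This is a positive operator. The trivial character takes the value $k/2$ on it, and
$$\tau(f_H)\le1,\qquad \|f_H\|_2\le3\cdot2^{-k/4},\qquad 0\le f_H(hh')\le2^{(h|h')+1-k}.\tag{1}$$

**Lemma 1.** *Let $\phi:H\to\mathbb R$, let $y_1,\dots,y_4\in H$, and let $E\subset H$ have at most six elements. Suppose that*
$$|\phi(h)-\phi(h')|\le A\sum_{l=1}^4\big|(h|y_l)-(h'|y_l)\big|\qquad(h,h'\notin E),\tag{2}$$
$$|\phi(h)-\phi(h')|\le A\,2^{k/(4M)}\qquad(h,h'\in H).\tag{3}$$
*For $1\le m\le M$, the matrix $(\phi(h)-\phi(h'))^mf_H(hh')$ has norm bounded in terms of $A$ and $M$ alone.*

*Proof.* By (1) and (3), the entries in the rows and columns indexed by $E$ have Hilbert–Schmidt norm at most $3\sqrt{12}\,A^m$. The remaining entries are dominated in absolute value by those of $(4A)^m\sum_lK_{y_l}$, where
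$$K_y(h,h')=\big|(h|y)-(h'|y)\big|^mf_H(hh').$$

The shell $\Sigma_r=\{h:(h|y)=r\}$ has at most $2^{k-r}$ elements. If $h\in\Sigma_r$ and $h'\in\Sigma_{r+d}$ with $d\ge1$, then $(h|h')=r$. The corresponding block of $K_y$ therefore has norm at most
$$d^m\,2^{r+1-k}\,(2^{k-r}2^{k-r-d})^{1/2}=2d^m2^{-d/2}.$$
The diagonal blocks vanish, so $\|K_y\|\le4\sum_{d\ge1}d^m2^{-d/2}$. ∎

The rarity of long common prefixes is also used in [Kl] and [AK]. Here it bounds the commutator of a sum of arbitrarily many nested projections.

## 3. The group

### 3.1. Definition and splittings

Fix $M$. Let $B$ be the free group on $b,c,s$, and let $Q=\langle a,t\mid a^2=1\rangle$.

For $j\ge1$, choose distinct positive words $U_j^0,U_j^1$ in $b,c$ of the same length, at most $j$. Do this so that every pair of distinct positive words of equal length occurs for infinitely many $j$. Put
$$n_j=2^{j^2},\qquad k_j=4Mj^2,\qquad H_j=(\mathbb Z/2)^{k_j},\qquad a_j=t^{n_j}at^{-n_j}.$$
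Thus $|H_j|=n_j^{4M}$. For a string $h=h_1\cdots h_{k_j}$, define
$$W_j(h)=U_j^{h_1}\cdots U_j^{h_{k_j}},\qquad w_{j,h}=s^j\,W_j(h)\,W_j(h)\,s^j.$$
The length $\lambda_j$ of $w_{j,h}$ does not depend on $h$, and $\lambda_j=O(j^3)$. Our group is
$$G=\big\langle\, B*Q*H_1*H_2*\cdots\ \big|\ h=w_{j,h}\,a_j\,w_{j,h}^{-1}\quad(j\ge1,\ 1\ne h\in H_j)\,\big\rangle.\tag{4}$$
It is generated by $a,t,b,c,s$. We write $|\cdot|$ and $d$ for the corresponding *standard* length and left-invariant metric.

The common prefix and the common suffix of two distinct words $w_{j,h}$ are each shorter than half of either word. Since these words are positive, we obtain:

**(F)** The $w_{j,h}$ form a free family. In a reduced product of them and their inverses, no factor cancels completely. If the first factor is $w_{j,h}$, the resulting reduced word in $B$ begins with $s^jW_j(h)$.

Define a graph of groups $\mathcal F$ with two kinds of vertices:

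- vertices $q\in B$, with group $Q_q=qQq^{-1}$;
- vertices $(q,j)$, said to have *level* $j$, with group $qH_jq^{-1}$.

For $1\ne h\in H_j$, join $(q,j)$ to $qw_{j,h}$ by an edge with group $\langle qhq^{-1}\rangle\cong\mathbb Z/2$, embedded as in (4). A cycle would give a nontrivial relation among the $w_{j,h}$, so $\mathcal F$ is a forest.

Treat the vertex groups for the moment as abstract copies, and let $N$ be the free product of the tree products of the components of $\mathcal F$. The group $B$ acts on $N$ by translation, and $N\rtimes B$ has presentation (4). Hence $G=N\rtimes B$, and all vertex groups embed in $G$.

The same argument applies to the free group $F=B*\langle t\rangle$ and the free family $w_{j,h}t^{n_j}$. It gives $G=K\rtimes F$, where $K$ is described by a forest $\mathcal F'$ of *finite* groups. A vertex $v\in F$ has group $\langle a_v\rangle$, where $a_v=vav^{-1}$. A vertex $(v,j)$ has group $vH_jv^{-1}$ and neighbours $vw_{j,h}t^{n_j}$ for $h\ne1$.

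Suppose a geodesic of $\mathcal F'$ from $v$ to $v'$ passes through vertices of levels $j_1,\dots,j_r$. Then
$$v^{-1}v'=\prod_{i=1}^r t^{-n_{j_i}}\,w_{j_i,h_i}^{-1}\,w_{j_i,h_i'}\,t^{n_{j_i}},$$
where consecutive words $w$ are distinct. So $v$ and $v'$ have the same exponent sum in $t$, and (F) gives
$$|v^{-1}v'|\ge\max(r,\,2n_{j_1},\dots,2n_{j_r}).\tag{5}$$

**Lemma 2.** *Every element of $Ba_jB$ has standard length at least $n_j$.*

*Proof.* A word for $qa_jq'$ expresses its $K$-component $a_{qt^{n_j}}$ as a product of elements $a_v$, where each $v$ is the image in $F$ of a prefix of the word. The group $K$ retracts onto the free factor containing $a_{qt^{n_j}}$, killing the other factors. Hence some such $v$ lies in the same component of $\mathcal F'$ as $qt^{n_j}$. That prefix has exponent sum $n_j$ in $t$. ∎

### 3.2. Rapid decay

The next lemma is a form of Haagerup's inequality [Ha], proved by the centroid method (see [Sa]).

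**Lemma 3.** *Let a countable group $\Lambda$ act on a tree with vertex stabilizers of order at most $\mu$, and let $o$ be a vertex. If $f\in\mathbb C\Lambda$ is supported on elements that move $o$ by at most $r$, then*
$$\|f\|\le(r+1)^2\mu^{3/2}\|f\|_2.$$

*Proof.* It suffices to bound $\sum_{g,y}f(g)\xi(y)\eta(gy)$ for nonnegative finitely supported $f,\xi,\eta$.

Let $z$ range over representatives of the vertex orbits. For a function $\theta$ on $\Lambda$, put $\theta_{z,i}(x,x')=\theta(x^{-1}x')$ if $z$ lies on $[xo,x'o]$ at distance $i$ from $xo$, and put $\theta_{z,i}(x,x')=0$ otherwise. In the first case, $x^{-1}x'$ and $i$ determine $x^{-1}z$. They therefore determine $z$ and leave at most $\mu$ choices for $x$. Hence
$$\sum_z\|\theta_{z,i}\|_{HS}^2\le\mu\|\theta\|_2^2.$$

Every pair $(g,y)$ can be written as $(x_0^{-1}x_1,x_1^{-1}x_2)$, where the median of $x_0o,x_1o,x_2o$ is one of the representatives $z$. If $f(g)\ne0$, this median is within $r$ of both $x_0o$ and $x_1o$. By Cauchy–Schwarz, the sum is at most
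$$\sum_{0\le i,i'\le r}\sum_z\|f_{z,i}\|_{HS}\|\xi_{z,i'}\|_{HS}\|\eta_{z,i}\|_{HS}\le(r+1)^2\mu^{3/2}\|f\|_2\|\xi\|_2\|\eta\|_2.\qquad∎$$

**Proposition 4.** *The group $G$ has rapid decay.*

*Proof.* Let $R\ge2$, and call $v\in F$ *short* if $|v|\le R$. In each component of $\mathcal F'$, take the convex hull of the short vertices. By (5), its vertex groups have order at most $R^{4M}$, and its short vertices are at most $4R$ apart in $\mathcal F'$.

Join one short vertex of each nonempty hull to a new vertex $o$ with trivial group. The fundamental group $\Lambda$ of this finite tree of groups embeds in $K$. In its Bass–Serre tree, each $a_v$ with $v$ short moves $o$ by at most $2(4R+1)\le9R$.

Let $f\in\mathbb CG$ be supported in the standard ball of radius $R$. Then $f=\sum_{|v|\le R}f_vv$, where each $f_v$ is supported on products of at most $R$ of these elements of $\Lambda$. Lemma 3 gives
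$$\|f_v\|\le(9R^2+1)^2R^{6M}\|f_v\|_2.$$
Decomposing $\ell^2(G)$ along the cosets of $K$ shows that $\|f\|$ is at most the norm of $\sum_v\|f_v\|\,v$ in $C_r^*(F)$. Apply Lemma 3 to $F$ acting on its Cayley tree. We obtain
$$\|f\|\le(R+1)^2(9R^2+1)^2R^{6M}\|f\|_2.\qquad∎$$

## 4. Geodesics for an arbitrary generating set

A *path* means an edge path in the standard Cayley graph of $G$. Since $G$ retracts onto $B$, the tree $B$ is isometrically embedded. We write $[p,p']$ for its segments. Constants never depend on the level $j$.

Write a vertex of $G$ as $\sigma q$ with $\sigma\in N$ and $q\in B$. Call $\sigma$ its *state* and $q$ its *position*. An edge labelled by a generator of $B$ preserves the state. An edge labelled by a generator of $Q$ preserves the position $q$ and multiplies the state on the right by a nontrivial element of $Q_q$. Left translation by $N$ preserves positions.

### 4.1. Separation

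Fix a vertex $\nu=(q,j)$ of $\mathcal F$, with group $V=qH_jq^{-1}$. For $1\ne u\in V$, let $B_u$ be the set of positions in the branch of $\mathcal F$ attached to $\nu$ by the edge with group $\langle u\rangle$. Let $B_1$ be the set of positions outside the component of $\nu$.

Let $N_u$ be generated by the $Q_p$ with $p\in B_u$. Then $N$ is the amalgam of $V$ with the groups $N_u$, $u\in V$, along the subgroups $N_u\cap V=\langle u\rangle$. In the Bass–Serre tree of this splitting, the edges at the vertex $V$ are the sets $\{g,gu\}$ with $g,u\in V$. For $\sigma\notin V$, let $\pi(\sigma)$ be the first edge on the way from $V$ to $\sigma V$.

We have the following facts.

**(a)** The map $\pi$ is constant along a path whose states avoid $V$. Indeed, for consecutive states $\sigma,\sigma'$, the vertices $\sigma V$ and $\sigma'V$ are both adjacent to some $\sigma N_u$.

**(b)** If $g\in V$ and $\sigma\in N_u\setminus\langle u\rangle$, then $\pi(g\sigma)=\{g,gu\}$.

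**(c)** Suppose a path leaves a state $g\in V$ by a $Q$-edge at a position in $B_u$. Its next state in $V$, if there is one, is $g$ or $gu$, and is entered at a position in $B_u$. This follows from (a), from (b) applied at both ends, and from $N_u\cap V=\langle u\rangle$.

**(d)** If $u,u'$ are distinct and nontrivial, every segment of $B$ from $B_u$ to $B_{u'}$ passes within $\lambda_j$ of $q$. This follows from (F).

**Lemma 5.** *Let $\gamma$ start at $p\in B$ with a $Q$-edge, never return to state $1$, and end at a state in $Q_{p'}\setminus\{1\}$, where $p'\ne p$. Then $p$ and $p'$ lie in the same component of $\mathcal F$.*

*Let $\nu=(q,j)$ lie between them, with $p\in B_u$ and $p'\in B_{u'}$. Then:*

1. *The first state of $\gamma$ in $V\setminus\{1\}$ is $u$, and $\gamma$ later visits the state $u'$.*
2. *Between its first visit to $u$ and its first visit to $V\setminus\{1,u\}$, it has a subpath from $uy$ to $uy'$, where $y,y'\in B$ and $[y,y']$ passes within $\lambda_j$ of $q$.*

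*Proof.* Take any $\nu$ for which $p\in B_u$ and $p'\in B_{u'}$, with $u\ne1$ and $u\ne u'$. If the final state lies in $V$, it equals $u'$, and $u'\neq1$. Otherwise, by (a) and (b), the last visit to $V$ is at a state in $\{1,u'\}$ and is left at a position in $B_{u'}$. This visit is not the initial vertex, because $p\notin B_{u'}$. So in both cases $u'\ne1$ and $\gamma$ visits $u'$.

If $p,p'$ were in different components, a vertex $\nu$ adjacent to $p$ would have $u'=1$. This proves the first assertion.

By (c), the first return to $V$ is at a vertex $uy$ with $y\in B_u$. Let $u''$ be the first state in $V\setminus\{1,u\}$. The preceding visit to $V$ is at a vertex $uy'$, and $y'\in B_{uu''}$ by (c). Since $uu''\notin\{1,u\}$, fact (d) applies. ∎

**Lemma 6.** *For every $1\ne\sigma\in N$ there is a set of at most two states, each in some $Q_p\setminus\{1\}$, that is met by every path from state $1$ to state $\sigma$.*

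*Proof.* Join one vertex of each component of $\mathcal F$ to a new vertex with trivial group. The resulting tree $T$ is a strict fundamental domain in a Bass–Serre tree for $N$. The translates of $T$ by consecutive states of a path intersect. If $yT$ meets $T$, then $y$ lies in a vertex group, and hence in some $Q_p$.

If $\sigma T$ meets $T$, take $\{\sigma\}$. Otherwise let $e$ be the first edge of the bridge from $T$ to $\sigma T$, and take $\{y:e\subset yT\}$. This is a coset of an edge group, so it has at most two elements. It omits $1$, and each corresponding $yT$ meets $T$. The translates along a path from state $1$ to state $\sigma$ have connected union, so one of them contains $e$. ∎

### 4.2. Stability of $B$

The next two lemmas follow a familiar pattern: sublinear progress gives superlinear divergence, which gives stability of quasi-geodesics. Compare [ACGH] and [BH, III.H.1.7].

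**Lemma 7.** *If a path $\gamma$ of length $L$ joins $p,p'\in B$, then $d(z,\gamma)=O(L^{2/3})$ for every $z\in[p,p']$.*

*Proof.* Assume $p\ne p'$. We construct edge-disjoint subpaths $\gamma_i$ of lengths $L_i\ge1$, and subtrees $T_i\subset B$ covering $[p,p']$, such that
$$\operatorname{diam}T_i\le C\sqrt{L_i},\qquad d(T_i,\gamma_i)\le CL_i.\tag{6}$$

Cut $\gamma$ at its vertices of state $1$. The pieces are edges of $B$ and excursions out of $B$. For an edge of $B$, take both $\gamma_i$ and $T_i$ to be that edge. Ignore excursions whose two endpoints coincide.

Consider an excursion from $p_0$ to a different point of $B$. Lemma 5 applies after deleting its last edge. Let $p_0,\nu_1,p_1,\dots,\nu_r,p_r$ be the geodesic of $\mathcal F$ between its endpoints, with $\nu_i=(q_i,j_i)$. Let $u_i$ and $u_i'$ generate the groups of the edges from $\nu_i$ to $p_{i-1}$ and $p_i$.

Let $\gamma_i$ run from the excursion's first visit to $u_i$ to its first visit to $u_i'$. Since $u_{i+1}\in Q_{p_i}\setminus\{1\}$, Lemma 5 applied to an initial subpath shows that $u_i'$ is visited no later than the first visit to $u_{i+1}$. Thus the $\gamma_i$ are edge-disjoint. The label of $\gamma_i$ lies in $Bu_iu_i'B=Ba_{j_i}B$, so $L_i\ge n_{j_i}$ by Lemma 2.

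Let $T_i$ be the ball in $B$ of radius $\lambda_{j_i}$ about $q_i$. It contains $p_{i-1}$ and $p_i$. By Lemma 5(2), $\gamma_i$ contains a vertex $u_iy$ with $d(y,q_i)\le L_i+\lambda_{j_i}$. By (4), $d(u_iq_i,q_i)\le2\lambda_{j_i}+2n_{j_i}+1$. Since $\lambda_j=O(\sqrt{n_j})$, we obtain (6). The union of all the $T_i$ is connected and contains $p,p'$, so it covers $[p,p']$.

Now let $\varrho=d(z,\gamma)>0$. Since $d(z,p)\ge\varrho$, at least $\varrho/2$ vertices of $[z,p]$ lie within $\varrho/2$ of $z$. If $T_i$ contains one of them, (6) gives $\varrho/2\le2CL_i$. Summing over these $i$ gives
$$\varrho/2\le\sum_i\big(1+C\sqrt{L_i}\big)\le C'\sum_i\frac{L_i}{\sqrt\varrho}\le\frac{C'L}{\sqrt\varrho}.\qquad∎$$

From now on, fix a finite symmetric generating set $S$, with length $\ell$ and left-invariant metric $d_S$. Constants may depend on $S$. Choose $\kappa$ with $\kappa^{-1}d\le d_S\le\kappa d$.

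Replace each edge of a $d_S$-geodesic by a standard geodesic, and call any subpath of the result an *$S$-path*. This class is closed under reversal and left translation. An $S$-path from $x$ to $z$ has length $O(1+d(x,z))$, and every vertex $y$ on it satisfies
$$d_S(x,y)+d_S(y,z)\le d_S(x,z)+O(1).\tag{7}$$

**Lemma 8.** *For each $R\ge0$ there is $\delta(R)$ such that an $S$-path whose endpoints are within $R$ of $p,p'\in B$, respectively, passes within $\delta(R)$ of every vertex of $[p,p']$.*

*Proof.* Let $z\in[p,p']$ maximize the distance $\varrho$ to the path, and assume $\varrho>R$. Choose $y\in[z,p]$ at distance $2\varrho$ from $z$, or take $y=p$ if the segment is shorter. Choose $y'\in[z,p']$ in the same way.

Join $y$ and $y'$ to nearest points of the $S$-path, and connect these two points along it. The resulting path has length $O(\varrho)$ and stays at distance at least $\varrho-R$ from $z$. Lemma 7 gives $\varrho-R=O(\varrho^{2/3})$, which bounds $\varrho$. ∎

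### 4.3. Gates

**Lemma 9.** *There is $R$ such that, for every $p\in B$, every $S$-path from state $1$ to a state in $Q_p\setminus\{1\}$ passes within $R$ of $p$.*

*Proof.* For an integer $J$ to be chosen below, put
$$R=\delta(0)+\max_{j\le J}(4\lambda_j+2n_j+1)=O(n_J).$$
We argue by induction on the length of the path. Discard the part before its last vertex $p_0$ of state $1$. If $p_0=p$, we are done.

Otherwise apply Lemma 5, taking $\nu=(q,j)$ to be the neighbour of $p$ in the direction of $p_0$. Let $u''$ be the first state in $V\setminus\{1,u\}$. We obtain three successive subpaths:

- $\gamma_1$, from state $1$ to the first visit to state $u$;
- $\gamma_2$, from $uy$ to $uy'$, as in Lemma 5(2);
- $\gamma_3$, from $uy'$ to the first visit to state $u''$.

By Lemma 8, $\gamma_2$ passes within $\delta(0)+\lambda_j$ of $uq$. Also $d(uq,p)\le3\lambda_j+2n_j+1$. So we are done if $j\le J$.

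Suppose $j>J$. Every nontrivial element of $V$ lies in $Q_x$ for some $x\in B$ with $d(x,q)=\lambda_j$. Apply the induction hypothesis to the shorter path $\gamma_1$, and to the reverse of $u''\gamma_3$. It shows that $\gamma_1$ passes within $R+\lambda_j$ of $q$, and that $\gamma_3$ passes within $R+\lambda_j$ of $u''q$.

Our path therefore passes within $R+\lambda_j$ of $q$, $uq$ and $u''q$, in this order. By (4), all three $d_S$-distances between these points equal $\ell(a_j)+O(\lambda_j)$. Hence (7) gives $\ell(a_j)=O(R+\lambda_j)$. By Lemma 2,
$$n_j\le C(n_J+\lambda_j),$$
with $C$ independent of $j$ and $J$. Since $n_{J+1}/n_J\to\infty$ and $\lambda_j/n_j\to0$, we can choose $J$ so that this fails for all $j>J$. ∎

Lemmas 6 and 9 give the following. When $x\in B$, take $Z(x)=\{x\}$.

**Corollary 10.** *For each $x\in G$ there is a set $Z(x)\subset B$ with at most two elements such that every $S$-path from state $1$ to $x$ passes within $R$ of $Z(x)$.*

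Put $R_1=R+\kappa$. The extra $\kappa$ allows us to replace points of an $S$-path by the preceding vertices of the underlying $d_S$-geodesic. This preserves their order.

### 4.4. Two words that $S$ cannot distinguish

**Lemma 11.**

1. *If $xy$ is a reduced product in $B$, then $\ell(xy)=\ell(x)+\ell(y)+O(1)$.*
2. *There are distinct positive words $U^0,U^1$ in $b,c$, of equal length, such that*
$$\ell(\alpha\,xU^0y\,\beta)=\ell(\alpha\,xU^1y\,\beta)$$
*whenever $|\alpha|,|\beta|\le R_1$ and both $xU^0y$ and $xU^1y$ are reduced words in $B$.*

*Proof.* Part 1 follows from Lemma 8 and (7).

For part 2, let $xUy$ be reduced, and consider a $d_S$-geodesic from $\alpha^{-1}$ to $xUy\beta$. By Lemma 8, it has a vertex at bounded distance from $x$. By Lemma 8 again, the part starting at that vertex has a vertex at bounded distance from $xU$. So there is $R_2$, independent of $x,U,y,\alpha,\beta$, such that
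$$\ell(\alpha xUy\beta)=\min_{|\zeta|,|\theta|\le R_2}\big[\ell(\alpha x\zeta)+\ell(\zeta^{-1}U\theta)+\ell(\theta^{-1}y\beta)\big].$$

The right side depends on $U$ only through the array $(\ell(\zeta^{-1}U\theta))_{\zeta,\theta}$. This array has a fixed size. If $U$ has length $n$, its entries are nonnegative integers of size $O(n)$, so there are only polynomially many possible arrays. There are $2^n$ positive words of length $n$ in $b,c$. For large $n$, two of them have the same array. ∎

## 5. Proof of Theorem A

Rapid decay is Proposition 4. Fix $S$, and consider the infinitely many $j$ for which $(U_j^0,U_j^1)$ is the pair in Lemma 11. Write $H=H_j$, $k=k_j$ and $w_u=w_{j,u}$. We show that $L_S^m(f_H)$ is bounded independently of $j$, for large such $j$ and $m\le M$.

Both $D$ and $f_H$ preserve each space $\ell^2(Hx)$. On that space, the $m$-fold commutator is the matrix of Lemma 1 for the function
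$$\phi(h)=\ell(hx)=d_S(h,x).$$
It remains to verify (2) and (3), with $A$ independent of $j$ and $x$. Condition (3) follows from
$$|\phi(h)-\phi(h')|\le\ell(hh')=O(n_j),\qquad n_j=2^{k/(4M)}.$$

**Step 1: an exact formula for $\phi$.** Apply §4.1 with $\nu=(1,j)$. Let $\sigma$ be the state of $x$. Put $Y=\{\sigma\}$ if $\sigma\in H$, and $Y=\pi(\sigma)$ otherwise. By (a) and (b), every path from $H$ to $x$ visits a state in $Y$. Also $|Y|\le2$.

Let $h\in H\setminus Y$, and take the $S$-path of a $d_S$-geodesic from $h$ to $x$. Cut it at a vertex with state $g\in Y$, and put $u=hg\ne1$. Note that $u\in Q_{w_u}$.

Apply Lemma 9 to translates of the first part and of its reverse. This part passes within $R$ of both
$$hw_u\qquad\text{and}\qquad gw_u=hw_ua_j.$$
For large $j$ it does so in this order, by (7), because $d(h,hw_u)=\lambda_j$ while $d(h,gw_u)\ge n_j$. By Corollary 10, the second part passes within $R$ of $gz$ for some $z\in Z(gx)$.

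So the geodesic contains vertices $hw_u\alpha$, $gw_u\beta$, $gz\zeta$ in this order, with $|\alpha|,|\beta|,|\zeta|\le R_1$. Conversely, every such choice of three points gives an upper bound for $\phi(h)$ by the triangle inequality. Therefore
$$\phi(h)=\min_{g\in Y,\ z\in Z(gx)}\Psi_{g,z}(hg)\qquad(h\notin Y),\tag{8}$$
where
$$\Psi_{g,z}(u)=\min_{|\alpha|,|\beta|,|\zeta|\le R_1}\big[\ell(w_u\alpha)+\ell(\alpha^{-1}a_j\beta)+\ell(\zeta^{-1}z^{-1}w_u\beta)+d_S(gz\zeta,x)\big].$$

**Step 2: each $\Psi_{g,z}$ is constant on shells.** Fix $(g,z)$. Let $z_u$ be the longest common prefix of the reduced words $z$ and $w_u$. Choose $y\in H$ for which $|z_y|$ is largest.

Let $u\ne y$ and put $i=(u|y)$. Then $z_u$ is a prefix of $z_y$, and hence a common prefix of $w_u$ and $w_y$. Let $c_0<|U^0|$ be the length of the common prefix of $U^0$ and $U^1$. It follows that
$$|z_u|=\min\big(|z_y|,\ j+i|U^0|+c_0\big).\tag{9}$$
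In particular, cancellation in $z^{-1}w_u$ stops before the end of the $(i+1)$-st block of $w_u$.

If $(u'|y)=i$ as well, then $w_u$ and $w_{u'}$ have the same first $i+1$ blocks. The reduced form of $z^{-1}w_{u'}$ is thus obtained from that of $z^{-1}w_u$ by exchanging later blocks $U^0$ and $U^1$, one at a time. All the intermediate words are reduced.

By Lemma 11(2), these exchanges leave $\ell(\zeta^{-1}z^{-1}w_u\beta)$ unchanged. The same lemma shows that $\ell(w_u\alpha)$ does not depend on $u$ at all. Hence there is a function $\psi$ on $\{0,\dots,k-1\}$ with
$$\Psi_{g,z}(u)=\psi\big((u|y)\big)\qquad(u\ne y).$$

**Step 3: $\psi$ has bounded increments.** By Lemma 11(1),
$$\ell(z^{-1}w_u)=\ell(z)+\ell(w_u)-2\ell(z_u)+O(1).$$
Since $\ell(w_u)$ does not depend on $u$, we get
$$\Psi_{g,z}(u)=c_{g,z}-2\ell(z_u)+O(1),$$
where $c_{g,z}$ is independent of $u$. By (9), increasing $i$ by one lengthens the prefix $z_u$ by at most $|U^0|$ letters. Thus $|\psi(i+1)-\psi(i)|\le A$, with $A$ independent of $j,x,g,z$.

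There are at most four pairs $(g,z)$ in (8). Let $y_1,\dots,y_4$ be the corresponding points $gy$, repeated if necessary, and put $E=Y\cup\{y_1,\dots,y_4\}$. Since $(hg|y)=(h|gy)$, formula (8) and Steps 2 and 3 give (2). Lemma 1 now yields a constant $C$ with
$$L_S^m(f_{H_j})\le C\qquad(1\le m\le M)$$
for infinitely many $j$.

**Step 4: the state.** Choose such indices $j_i$ with $k_{j_i}\ge4^i$. Extend the trivial character of $H_{j_i}$ to a state $\omega_i$ of $C_r^*(G)$, and put $\omega=\sum_{i\ge1}2^{-i}\omega_i$. Since $f_{H_{j_i}}$ is a positive operator,
$$\omega(f_{H_{j_i}})-\tau(f_{H_{j_i}})\ge2^{-i-1}k_{j_i}-1\longrightarrow\infty.$$
Hence $\rho_S^m(\omega,\tau)=\infty$ for $1\le m\le M$. ∎

## 6. Proof of Theorem B

This section is independent of the preceding ones. Write $G=\mathbb Z[1/p]\rtimes\mathbb Z$, with
$$(x,n)(x',n')=(x+p^nx',\,n+n'),\qquad a=(1,0),\quad t=(0,1).$$
Put $f_N=\sum_{i=1}^Na^i/i$. Since $G$ is amenable, $\varepsilon$ is a state of $C_r^*(G)$. We have $\varepsilon(f_N)\to\infty$ and $\tau(f_N)=0$. It suffices to bound $L_S^m(f_N)$ independently of $N$.

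A word in $S$ projects to a walk on $\mathbb Z$ starting at $0$. A step from $i$ to $i+1$ adds an arbitrary element of $\{0,\dots,p-1\}p^i$ to the first coordinate. The reverse step subtracts such an element.

Suppose a walk has minimum $\mu\le0$ and crosses the edge $\{i,i+1\}$ exactly $u_i$ times upwards and $d_i$ times downwards. The first coordinates of the words with this walk are exactly
$$p^\mu\mathbb Z\cap[-A_-,A_+],\qquad A_+=(p-1)\sum_iu_ip^i,\quad A_-=(p-1)\sum_id_ip^i.\tag{10}$$
Indeed, after adding $A_-$ they are the sums $\sum_ic_ip^i$ with $0\le c_i\le(p-1)(u_i+d_i)$. Every edge in the range of the walk is crossed. Induction from the lowest edge therefore shows that these sums have no gaps in $p^\mu\mathbb Z$.

Fix a coset $\langle a\rangle(x_0,n)$. Identify it with $X=x_0+\mathbb Z$, and put $\phi(x)=\ell(x,n)$. If a walk realizes one point of $X$, then $X\subset p^\mu\mathbb Z$. By (10), $\phi$ is nondecreasing in $|x|$ on each side of $0$.

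Take a walk realizing $(x,n)$, with maximum $\nu\ge0$. Since $|u_i-d_i|\le1$, we have $|A_+-A_-|\le p^\nu$. Modify the walk as follows.

1. Insert an up-down pair at its maximum. Now both $A_+$ and $A_-$ are at least $\max(|x|,1)$.
2. Prepend an up-step and append a down-step. This raises the old walk by one, so it multiplies both $A_\pm$ by at least $p$.
3. Insert a down-up pair at height $\mu+1$, so that the minimum is again $\mu$.

This adds six steps and preserves the endpoint $n$.

Put $X_0=\{x\in X:|x|\le1\}$ and $X_r=\{x\in X:2^{r-1}<|x|\le2^r\}$ for $r\ge1$. Iterating the modification and using (10) gives
$$|\phi(x)-\phi(y)|\le6(1+|r-r'|)\qquad(x\in X_r,\ y\in X_{r'}).\tag{11}$$

On $\ell^2(X)$, the $m$-fold commutator with $f_N$ has zero diagonal. Its other entries have absolute value at most $|\phi(x)-\phi(y)|^m/|x-y|$. We estimate its $(r,r')$ blocks.

If $|r-r'|\ge2$, then $|x-y|\ge2^{\max(r,r')-2}$. Since $|X_r|\le2^{r+2}$, the block has Hilbert–Schmidt norm at most
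$$16\cdot6^m(1+|r-r'|)^m\,2^{-|r-r'|/2}.$$

Now suppose $|r-r'|\le1$. By monotonicity and (11), each $X_r$ is a disjoint union of at most 14 intervals of $X$ on which $\phi$ is constant. Entries within one interval vanish. Between two different intervals, the entries are at most $12^m/|x-y|$ in absolute value, so that sub-block has norm at most $12^m\pi$ by Hilbert's inequality. The whole block therefore has norm at most $14^2\cdot12^m\pi$.

These bounds are summable in $r-r'$, and they depend on neither $N$ nor the coset. Hence $\sup_NL_S^m(f_N)<\infty$. ∎
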